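\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\ubd}{\overline{\dim}_{\rm B}\,}
\newcommand{\lbd}{\underline{\dim}_{\rm B}\,}
\newcommand{\bdd}{\dim_{\rm B}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{Box-counting dimension of cascade images of sequences: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Falconer and Troscheit expressed the box-counting dimension of the image of a
polynomially decaying sequence under a multiplicative cascade function as a
supremum involving a Legendre transform. We give a short proof of their theorem
that uses no large deviation theory and fewer moment assumptions. The dimension
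appears as the root of a single moment equation. This also shows that their
formula needs a correction for slowly decaying sequences: the supremum, stated
over $x>0$, should be taken over $x>-1$. We determine exactly when the two
suprema agree.
\end{abstract}

\section{Introduction}

Mandelbrot's multiplicative cascade \cite{Man,KP} produces a random measure on
$[0,1]$ from independent copies of a positive weight $W$. Its distribution
function $f$ is a random homeomorphism, and one may ask how $f$ changes the
dimensions of sets. Benjamini and Schramm \cite{BS} proved that the Hausdorff
dimensions $d$ of $E$ and $s$ of $f(E)$ are related by $2^d=2^s/\E(W^s)$. This is a
version of the KPZ relation of quantum gravity; see \cite{BKNSW} for critical
cascades and \cite{DS} for Liouville quantum gravity.

Falconer and Troscheit \cite{FT} found that box-counting dimension obeys no such
relation. Their main results, Theorems 1.11 and 1.12 of \cite{FT}, give the box
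dimension of $f(E)$ when $E$ is a convex sequence decreasing to $0$ at a
polynomial rate. For the upper bound they count dyadic intervals of three types
and optimise an exponent at each scale. For the lower bound they invoke the
large deviation theorem of Attia and Barral \cite{AB} for branching random walks,
and then strengthen it to hold with exponentially small failure probability.

Here we obtain the upper bound from the expectation of one series, and the lower
bound from the first two moments of a Galton--Watson process. Apart from the
existence of the cascade, the probabilistic tools are the strong law of large
numbers, the Borel--Cantelli lemma and the Paley--Zygmund inequality. No result
of \cite{FT} is used.

The formula as stated in \cite{FT} holds precisely when the decay exponent of the
sequence is at least an explicit threshold $p_*>0$. We prove it in that range, and
for all exponents we prove it with the range of the supremum corrected; see
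Section \ref{sec:var}.

Several ingredients have earlier sources. The splitting of the binary tree into a
stem and the subtrees hanging from it is due to \cite{FT}, as is the gap estimate
behind Lemma \ref{lem:seq}. Measuring a subset of the line by sums of powers of
its gaps goes back to Besicovitch and Taylor \cite{BT}. Embedding a
Galton--Watson process in a branching random walk is a classical device of
Kingman \cite{Kin} and Biggins \cite{Big}, among others. The simplification comes
from working with a moment equation instead of its Legendre transform, and from
observing that the subtrees need only behave well with probability bounded away
from zero.

\subsection{Notation and definitions}

Throughout, $W$ is a positive, non-constant random variable with
\begin{equation}\label{assump}
  \E(W)=1,\qquad \E(W\log_2W)<1,\qquad \gamma:=-\E(\log_2W)<\infty .
\end{equation}
Jensen's inequality gives $\gamma>0$. The main theorems of \cite{FT} assume in
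addition that $W$ has all positive moments and some negative moment. (The latter
implies $\gamma<\infty$.)

Attach an independent copy $W_\bi$ of $W$ to each non-empty finite binary word
$\bi$. For $\bi=i_1\dots i_n$, of length $|\bi|=n$, let $I_\bi$ be the half-open
dyadic interval of length $2^{-n}$ with left endpoint $0.i_1\dots i_n$, and put
\[
  Q_\bi=2^{-n}W_{i_1}W_{i_1i_2}\cdots W_{i_1\dots i_n},\qquad Q_\varnothing=1 .
\]
We take for granted the standard construction of the cascade \cite{KP,BS}. The
limit $L=\lim_n\sum_{|\bi|=n}Q_\bi$ exists and is positive almost surely,
$\E(L)=1$, and there is a non-atomic random measure $\mu$ on $[0,1]$ with
\begin{equation}\label{mass}
  \mu(I_\bi)=Q_\bi L_\bi ,
\end{equation}
where $L_\bi$ is the copy of $L$ built from the weights strictly below $\bi$. The
\emph{cascade function} is $f(x)=\mu([0,x))$.

Write $\Lambda(t)=\log_2\E(W^t)$ and $\tau(t)=1-t+\Lambda(t)$, so that
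\begin{equation}\label{moment}
  \E\sum_{|\bi|=n}Q_\bi^t=2^{n\tau(t)} .
\end{equation}
Both functions are continuous and strictly convex on $[0,1]$ and differentiable on
$(0,1)$, with $\tau(0)=1$ and $\tau(1)=0$.

For bounded $F\subset\mathbb{R}$, let $N_r(F)$ be the largest number of points of
$F$ at mutual distances at least $r$. The lower and upper box dimensions $\lbd F$
and $\ubd F$ are the lower and upper limits of $\log N_r(F)/\log(1/r)$ as
$r\to0$, and $\bdd F$ denotes their common value when they agree. Deleting
finitely many points changes neither.

\subsection{Statement of results}

\subsubsection{Decreasing sequences with decreasing gaps}

For $p>0$, let $D_p$ be the set of decreasing sequences $\ba=(a_n)$ in $(0,1]$ such
that $a_n=n^{-p+o(1)}$ and the gaps $a_n-a_{n+1}$ are non-increasing. Put
$E_\ba=\{a_n:n\geq1\}\cup\{0\}$.

We compare such sets with a fixed partition. For $k\geq1$ let $\bl_k=0^{k-1}1$ and
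$J_k=I_{\bl_k}=[2^{-k},2^{-k+1})$. Given $\alpha>0$, the \emph{$\alpha$-cells} are the
intervals
\[
  I_{\bl_k\bj},\qquad k\geq1,\quad |\bj|=\lfloor\alpha k\rfloor .
\]
They partition $(0,1)$. Call $E\subset[0,1]$ \emph{$\alpha$-sparse} if, after finitely
many points are deleted, no $\alpha$-cell contains two points of $E$. Call it
\emph{$\alpha$-dense} if it meets all but finitely many $\alpha$-cells. The next lemma,
proved in Section \ref{sec:seq}, is all that we need to know about sequences.

\begin{lem}\label{lem:seq}
If $\ba\in D_p$, then $E_\ba$ is $\alpha$-sparse for every $\alpha>1/p$ and
$\alpha$-dense for every $\alpha<1/p$.
\end{lem}

\subsubsection{Random images of decreasing sequences}

The convex function $t\mapsto\tau(t)-p(1+\gamma)t$ is positive at $0$ and negative
at $1$. It therefore has a unique zero $s(p)$ in $(0,1)$, and is positive on
$[0,s(p))$ and negative on $(s(p),1]$.

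\begin{theo}\label{thm:main}
Assume \eqref{assump}. Almost surely, simultaneously for all $p>0$ and all
$\ba\in D_p$, the box dimension of $f(E_\ba)$ exists and equals $s(p)$, the unique
$s\in(0,1)$ with
\begin{equation}\label{root}
  2\,\E(W^s)=2^{s(1+p(1+\gamma))} .
\end{equation}
\end{theo}

The set $E^\alpha$ of \cite[Theorem 1.11]{FT} consists of $0$ and the left endpoints
of the $\alpha$-cells. Its gaps are non-increasing and it has $2^{\alpha k+O(1)}$
points in $[2^{-k},1)$, so it is the set $E_\ba$ of a sequence in $D_{1/\alpha}$.
Thus Theorem \ref{thm:main} covers the sets in both main theorems of \cite{FT}.

Equation \eqref{root} has the form of the dimension equation for a random
self-similar set \cite{Fal,MW} with two ratios distributed as
$2^{-1-p(1+\gamma)}W$. The extra contraction is the cost of the stem: to reach a
subtree of depth $n$ one first descends about $pn$ levels, each of which typically
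scales mass by $2^{-(1+\gamma)}$.

\subsubsection{The variational formula}\label{sec:var}

In \cite{FT} the dimension is given as $\sup_{x>0}\Phi_p(x)$, where
\[
  \Phi_p(x)=\frac{1+\inf_{t>0}\big(xt+\log_2\E(W^t)\big)}{1+x+(1+\gamma)p} .
\]
Since $\Lambda(0)=\Lambda(1)=0$, the function $\Lambda$ has a unique minimum point
$t_*\in(0,1)$. Set
\[
  p_*=\frac{\tau(t_*)}{(1+\gamma)t_*} .
\]
This is positive, because the convex function $\tau$ vanishes at $1$ with left
derivative $\E(W\log_2W)-1<0$.

\begin{prop}\label{prop:var}
For every $p>0$ we have $s(p)=\max_{x>-1}\Phi_p(x)$. Moreover,
$\sup_{x>0}\Phi_p(x)$ equals $s(p)$ if $p\geq p_*$, and is strictly smaller if
$p<p_*$.
\end{prop}

So the statements in \cite{FT} are correct for $p\geq p_*$ (with $p=1/\alpha$ for
$E^\alpha$), and become correct for all $p$ when $x>0$ is replaced by $x>-1$. The
discrepancy arises in the last step of the proof of \cite[Lemma 2.5]{FT}. There the
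values $x\leq0$ are discarded, although the bound obtained for them need not lie
below the supremum over $x>0$.

The need for a correction can be checked independently of Theorem
\ref{thm:main}. Taking $t=t_*$ in the infimum shows that, for every $p$,
\[
  \sup_{x>0}\Phi_p(x)\leq\max\{1+\Lambda(t_*),\,t_*\}<1 .
\]
On the other hand, under the moment assumptions of \cite{FT} there is $q>1$ with
$\tau(q)<0$, and then $\E(L^q)<\infty$ by \cite{KP}. Hence
$\E\sum_{|\bi|=n}\mu(I_\bi)^q$ decays geometrically, and $f$ is almost surely
H\"older continuous with some non-random exponent $h>0$. For $a_n=n^{-p}$, the set
$f(E_\ba)$ then leaves gaps of length only $O(2^{-hk/p})$ in $f(J_k)$. By
\eqref{stem} below, this interval has length at least $2^{-(1+\gamma)k+o(k)}$ for
the infinitely many $k$ with $L_{\bl_k}\geq1$. Therefore
$\ubd f(E_\ba)\geq1-(1+\gamma)p/h$, which tends to $1$ as $p\to0$.

\subsection{Specific $W$ distributions}

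If $W$ is log-normal and $\log W$ has variance $\sigma^2<\log4$, then
$\gamma=\sigma^2/\log4$ and $\Lambda(t)=\gamma t(t-1)$. Equation \eqref{root} is
quadratic, and with $b=(1+\gamma)(1+p)$ we get
\[
  s(p)=\frac{b-\sqrt{b^2-4\gamma}}{2\gamma},\qquad p_*=\frac{2-\gamma}{2(1+\gamma)} .
\]
This agrees for all $p$ with the closed form in \cite[Section 1.3.1]{FT}, but the
critical point $x_0$ used there is negative when $p<p_*$. For example,
$\gamma=\frac12$ and $p=\frac19$ give $s(p)=(5-\sqrt7)/3\approx0.785$, whereas
$\sup_{x>0}\Phi_p(x)=\frac34$.

If $W$ takes the values $1\pm\xi$ with equal probability, where $0<\xi<1$, then
$\gamma=-\frac12\log_2(1-\xi^2)$ and the dimension solves
$(1-\xi)^s+(1+\xi)^s=2^{s(1+p(1+\gamma))}$.

\section{Proofs}

\subsection{Box dimension of images of decreasing sequences}

Let $\mu_k$ be the cascade measure built from the weights strictly below $\bl_k$.
These subtrees are disjoint, so $\mu_1,\mu_2,\dots$ are independent copies of
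$\mu$, and by \eqref{mass}
\begin{equation}\label{split}
  \mu(I_{\bl_k\bj})=Q_{\bl_k}\,\mu_k(I_\bj).
\end{equation}
The strong law of large numbers gives $k^{-1}\sum_{i<k}\log_2W_{0^i}\to-\gamma$, and
also $k^{-1}\log_2W_{\bl_k}\to0$. Hence, almost surely,
\begin{equation}\label{stem}
  Q_{\bl_k}=2^{-(1+\gamma)k+o(k)} .
\end{equation}

\subsubsection{Upper bound}

\begin{prop}\label{prop:upper}
Let $\alpha>0$ and $0<t<1$ satisfy $\alpha\tau(t)<(1+\gamma)t$. Almost surely,
$\ubd f(E)\leq t$ for every $\alpha$-sparse set $E$.
\end{prop}

\begin{proof}
Choose $\lambda<1+\gamma$ with $\alpha\tau(t)<\lambda t$. By \eqref{mass} and
\eqref{moment},
\[
  \E\sum_{k\geq1}2^{-\lambda kt}\sum_{|\bj|=\lfloor\alpha k\rfloor}\mu_k(I_\bj)^t
  =\E(L^t)\sum_{k\geq1}2^{-\lambda kt+\lfloor\alpha k\rfloor\tau(t)}<\infty .
\]
By \eqref{stem}, $Q_{\bl_k}\leq2^{-\lambda k}$ for all large $k$. So \eqref{split}
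shows that the sum $S=\sum_I\mu(I)^t$ over all $\alpha$-cells is almost surely
finite.

Suppose that $S<\infty$ and that $E$ is $\alpha$-sparse. We may assume that
$E\subset(0,1)$ and that no cell contains two points of $E$. Let $x_1<\dots<x_N$ be
points of $E$ whose images are at mutual distances at least $r$. A cell meets at
most two of the intervals $[x_i,x_{i+1})$, since otherwise it would contain two of
the $x_i$. As $y\mapsto y^t$ is subadditive,
\[
  (N-1)r^t\leq\sum_{i<N}\mu\big([x_i,x_{i+1})\big)^t\leq2S .
\]
Thus $N_r(f(E))\leq1+2Sr^{-t}$ for all $r>0$.
\end{proof}

\subsubsection{Lower bound}

We first find a level of the tree at which the expected number of heavy words is
large. The argument is the familiar interpolation between a weak-type bound and a
first moment.

\begin{lem}\label{lem:block}
Let $\beta>0$ and $0<t<1$ satisfy $\tau(t)>\beta t$. There are an integer
$\ell\geq1$ and $\rho\in(0,1)$ such that
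\[
  M:=\E\,\#\big\{\bj:\ |\bj|=\ell,\ Q_\bj\geq2^{\beta\ell}\rho\big\}>\rho^{-t} .
\]
\end{lem}

\begin{proof}
Choose $u\in(t,1)$ with $\tau(u)>\beta u$. For $y\geq0$,
\[
  y^u\leq y+\min\{y,1\}^u=y+\int_0^1u\rho^{u-1}\mathbf{1}_{\{y\geq\rho\}}\,d\rho .
\]
Put $y=2^{-\beta\ell}Q_\bj$, sum over $|\bj|=\ell$ and take expectations. If the
lemma were false, \eqref{moment} would give
\[
  2^{\ell(\tau(u)-\beta u)}\leq2^{-\beta\ell}+\int_0^1u\rho^{u-1-t}\,d\rho
  \leq1+\frac{u}{u-t}
\]
for every $\ell$. But the left side is unbounded.
\end{proof}

Iterating this one block gives heavy intervals at all depths.

\begin{lem}\label{lem:GW}
With $\beta,t,\ell,\rho$ as in Lemma \ref{lem:block}, there is $c\in(0,1)$ such that
for every integer $m\geq0$,
\begin{equation}\label{good}
  \P\Big(\#\big\{\bj:\ |\bj|=m\ell,\ \mu(I_\bj)\geq(2^{\beta\ell}\rho)^m\big\}
  \geq c\rho^{-tm}\Big)\geq c .
\end{equation}
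\end{lem}

\begin{proof}
Declare the empty word good. If $\bi$ is good and $|\bj|=\ell$, declare $\bi\bj$
good when $Q_{\bi\bj}/Q_\bi\geq2^{\beta\ell}\rho$. The numbers $Z_m$ of good words of
length $m\ell$ form a Galton--Watson process whose offspring distribution has
mean $M>\rho^{-t}>1$ and finite variance $v$. From
$\E(Z_{m+1}^2)=M^2\E(Z_m^2)+vM^m$ we get $\E(Z_m^2)\leq CM^{2m}$, where
$C=1+v/(M^2-M)$.

Let $Y_m$ count the good words $\bj$ of length $m\ell$ with $L_\bj\geq1$. Each of
them has $\mu(I_\bj)\geq(2^{\beta\ell}\rho)^m$. Whether $\bj$ is good is independent
of $L_\bj$, so $\E(Y_m)=qM^m$, where $q=\P(L\geq1)$ is positive because $\E(L)=1$.
Since $Y_m\leq Z_m$, the Paley--Zygmund inequality gives
\[
  \P\big(Y_m\geq\tfrac12qM^m\big)\geq\frac{\E(Y_m)^2}{4\,\E(Y_m^2)}\geq\frac{q^2}{4C} .
\]
Take $c=q^2/(4C)$, which is less than $q/2$.
\end{proof}

\begin{prop}\label{prop:lower}
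Let $\alpha>0$ and $0<t<1$ satisfy $\alpha\tau(t)>(1+\gamma)t$. Almost surely,
$\lbd f(E)\geq t$ for every $\alpha$-dense set $E$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:GW} with $\beta=(1+\gamma)/\alpha$. Let
$m_k=\lfloor\alpha k/\ell\rfloor$, and let $G_k$ be the event in \eqref{good} for
the measure $\mu_k$ and $m=m_k$. The $G_k$ are independent and have probability at
least $c$, and $\sum_n(1-c)^{\sqrt n}<\infty$. By the Borel--Cantelli lemma, almost
surely, for every large $n$ there is $k=k(n)\in[n,n+\sqrt n]$ for which $G_k$
occurs. Fix an outcome for which this and \eqref{stem} hold, and put
$\kappa=(\alpha/\ell)\log_2(1/\rho)>0$.

For $k=k(n)$, equation \eqref{split} shows that there are at least
$c\rho^{-tm_k}=2^{t\kappa n+o(n)}$ intervals $I_{\bl_k\bj}$ with $|\bj|=m_k\ell$
whose mass is at least
\[
  r_n:=Q_{\bl_k}\,2^{\beta\ell m_k}\rho^{m_k}=2^{-\kappa n+o(n)} .
\]
Here the first two factors cancel up to $2^{o(k)}$, by \eqref{stem} and because
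$\beta\ell m_k=(1+\gamma)k+O(1)$.

Since $m_k\ell\leq\lfloor\alpha k\rfloor$, each of these intervals contains an
$\alpha$-cell. If $E$ is $\alpha$-dense and $n$ is large, each therefore contains a
point of $E$. Order the intervals from left to right and choose a point of $E$
from every second one. The images of these points are at mutual distances at
least $r_n$, so
\[
  N_{r_n}(f(E))\geq2^{t\kappa n+o(n)} .
\]
As $r_n=2^{-\kappa n+o(n)}$ and $N_r$ is monotone in $r$, it follows that
$\lbd f(E)\geq t$.
\end{proof}

\subsubsection{Box dimension of $f(E_\ba)$ for $\ba\in D_p$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Almost surely, the conclusions of Propositions \ref{prop:upper} and
\ref{prop:lower} hold for all rational pairs $(\alpha,t)$ satisfying their
respective hypotheses. Fix such an outcome, and take any $p>0$ and $\ba\in D_p$.

If $t\in(s(p),1)$ is rational, then $\tau(t)<p(1+\gamma)t$, so some rational
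$\alpha>1/p$ has $\alpha\tau(t)<(1+\gamma)t$. By Lemma \ref{lem:seq}, $E_\ba$ is
$\alpha$-sparse, and hence $\ubd f(E_\ba)\leq t$.

If $t\in(0,s(p))$ is rational, then some positive rational $\alpha<1/p$ has
$\alpha\tau(t)>(1+\gamma)t$. Now $E_\ba$ is $\alpha$-dense, and hence
$\lbd f(E_\ba)\geq t$. Letting $t\to s(p)$ from each side completes the proof.
\end{proof}

\subsection{Decreasing sequences}\label{sec:seq}

\begin{proof}[Proof of Lemma \ref{lem:seq}]
Write $d_n=a_n-a_{n+1}$. Fix $\varepsilon>0$ and let
$n'=\lceil n^{1+\varepsilon}\rceil$. Because the gaps are non-increasing,
\[
  \frac{a_n-a_{n'}}{n'}\leq d_n\leq\frac{a_{\lceil n/2\rceil}}{n/2} .
\]
The left side is $n^{-p-1-\varepsilon+o(1)}$ and the right side is $n^{-p-1+o(1)}$.
As $\varepsilon$ is arbitrary, $d_n=n^{-p-1+o(1)}$.

If $[a_{n+1},a_n]$ meets $J_k$, then $a_n\geq2^{-k}$ and $a_{n+1}<2^{-k+1}$, so
$n=2^{k/p+o(k)}$. Thus all gaps meeting $J_k$ have length $2^{-(1+1/p)k+o(k)}$,
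uniformly as $k\to\infty$, while the $\alpha$-cells in $J_k$ have length
$2^{-(1+\alpha)k+O(1)}$.

If $\alpha>1/p$ and $k$ is large, no cell in $J_k$ can contain a gap, so none
contains two points of $E_\ba$. If $\alpha<1/p$ and $k$ is large, no cell in $J_k$
can lie within a gap, so each meets $E_\ba$. The remaining values of $k$ account
for finitely many cells and finitely many points.
\end{proof}

\subsection{The variational formula}

\begin{proof}[Proof of Proposition \ref{prop:var}]
Write $s=s(p)$ and $\beta=p(1+\gamma)$, so that \eqref{root} reads
$1+\Lambda(s)=s(1+\beta)$. Taking $t=s$ in the infimum gives $\Phi_p(x)\leq s$ for
all $x>-1$. Let $x_s=-\Lambda'(s)$. By convexity,
\[
  \Lambda'(s)\leq\frac{\Lambda(1)-\Lambda(s)}{1-s}=\frac{1-s(1+\beta)}{1-s}<1,
\]
so $x_s>-1$. The convex function $t\mapsto x_st+\Lambda(t)$ is least at $t=s$, so
$\Phi_p(x_s)=s$. This proves the first assertion.

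Next, $p\geq p_*$ means that $\tau(t_*)\leq\beta t_*$, which is equivalent to
$s\leq t_*$. In that case $x_s\geq0$. The numerator of $\Phi_p$ is non-decreasing
in $x$, so for $x>x_s$ we have $\Phi_p(x)\geq s(1+x_s+\beta)/(1+x+\beta)$. Letting
$x\searrow x_s$ gives $\sup_{x>0}\Phi_p(x)=s$.

If $p<p_*$, then $t_*<s$ and $1+\Lambda(t_*)<1+\Lambda(s)=s(1+\beta)$. Taking
$t=t_*$ in the infimum, we obtain
\[
  \sup_{x>0}\Phi_p(x)\leq\sup_{x>0}\frac{1+\Lambda(t_*)+xt_*}{1+\beta+x}
  =\max\Big\{\frac{1+\Lambda(t_*)}{1+\beta},\,t_*\Big\}<s .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} N.~Attia and J.~Barral. Hausdorff and packing spectra, large
deviations, and free energy for branching random walks in $\mathbb{R}^d$.
\emph{Comm. Math. Phys.} 331 (2014), 139--187.

\bibitem{BKNSW} J.~Barral, A.~Kupiainen, M.~Nikula, E.~Saksman and C.~Webb.
Critical Mandelbrot cascades. \emph{Comm. Math. Phys.} 325 (2014), 685--711.

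\bibitem{BS} I.~Benjamini and O.~Schramm. KPZ in one dimensional random geometry
of multiplicative cascades. \emph{Comm. Math. Phys.} 289 (2009), 653--662.

\bibitem{BT} A.~S.~Besicovitch and S.~J.~Taylor. On the complementary intervals of
a linear closed set of zero Lebesgue measure. \emph{J. London Math. Soc.} 29
(1954), 449--459.

\bibitem{Big} J.~D.~Biggins. Chernoff's theorem in the branching random walk.
\emph{J. Appl. Probab.} 14 (1977), 630--636.

\bibitem{DS} B.~Duplantier and S.~Sheffield. Liouville quantum gravity and KPZ.
\emph{Invent. Math.} 185 (2011), 333--393.

\bibitem{Fal} K.~J.~Falconer. Random fractals. \emph{Math. Proc. Cambridge
Philos. Soc.} 100 (1986), 559--582.

\bibitem{FT} K.~J.~Falconer and S.~Troscheit. Box-counting dimension in
one-dimensional random geometry of multiplicative cascades. arXiv:2203.15315
(2022). Statements and numbering refer to the arXiv version.

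\bibitem{KP} J.-P.~Kahane and J.~Peyri\`ere. Sur certaines martingales de Benoit
Mandelbrot. \emph{Adv. Math.} 22 (1976), 131--145.

\bibitem{Kin} J.~F.~C.~Kingman. The first birth problem for an age-dependent
branching process. \emph{Ann. Probab.} 3 (1975), 790--801.

\bibitem{Man} B.~B.~Mandelbrot. Intermittent turbulence in self-similar cascades:
divergence of high moments and dimension of the carrier. \emph{J. Fluid Mech.} 62
(1974), 331--358.

\bibitem{MW} R.~D.~Mauldin and S.~C.~Williams. Random recursive constructions:
asymptotic geometric and topological properties. \emph{Trans. Amer. Math. Soc.}
295 (1986), 325--346.

\end{thebibliography}

\end{document}
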